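\documentclass[aps,pre,onecolumn,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title{Exact Perturbation Theory for Moving Holes in the
1d Complex Ginzburg-Landau Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higher-order corrections to the cubic complex Ginzburg-Landau equation
(CGLE) accelerate its Nozaki-Bekki holes. The effect has been known
analytically near integrable limits and numerically elsewhere. We solve the
problem for arbitrary dispersion coefficients $b\neq c$ and finite velocity.
The adjoint neutral modes of a moving hole follow from a hypergeometric
equation, and the solvability integrals from a recurrence for its moments.
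We prove that below an explicit critical speed a small quintic term destroys
all moving holes, unless its coefficient lies in a thin cusp. Inside the cusp
generically a single speed is selected. Faster holes persist but emit an
unstable wave. We obtain explicit formulas for the acceleration and for the
threshold of the stationary core instability at every speed below the
critical one. At first order, all six fifth-order corrections to the CGLE
accelerate a hole like one effective quintic term.
\end{abstract}

\pacs{47.20.-k, 05.45.-a}
\maketitle

\section{Introduction}

Close to the onset of oscillations, the amplitude of a one-dimensional medium
obeys the complex Ginzburg-Landau equation (CGLE)
\begin{equation}\label{cgle}
\partial_tA=\left[1+(1+ib)\partial_x^2-(1+ic)|A|^2+d|A|^4\right]A .
\end{equation}
The real coefficients $b\neq c$ are arbitrary. The small complex number $d$
represents the next order of the amplitude expansion. Uniformly moving
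structures $e^{-i\Omega t}A(\zeta)$, $\zeta=x-vt$, satisfy
\begin{equation}\label{ode}
(1+ib)A_{\zeta\zeta}+vA_\zeta+(1+i\Omega)A-(1+ic)|A|^2A+d|A|^4A=0 .
\end{equation}

\subsection{Hole Solutions}

Let $\alpha$ be the root of $(b-c)(2-\alpha^2)=3\alpha(1+bc)$ that has the
sign of $b-c$, and put
\begin{equation}\label{const}
\tau=\alpha^2,\qquad B^2=\frac{3\alpha(1+b^2)}{b-c},\qquad
n=2+3\alpha b=B^2+\tau,\qquad \theta=\frac{B^2(n+4)}{n\tau}.
\end{equation}
These four numbers are positive. For $d=0$, eq.~(\ref{ode}) is solved by the
Nozaki-Bekki (NB) holes \cite{NB}, which we label by a real number $\sigma$:
\begin{align}
A_v&=B\kappa\left[\tanh\kappa\zeta-\sigma(1+2i/\alpha)\right]e^{i\vartheta},
&\vartheta&=\alpha\ln\cosh\kappa\zeta+B^2\sigma\kappa\zeta/\alpha,\label{nb}\\
\kappa^{-2}&=n(1+\theta\sigma^2),& v&=6(1+b^2)\kappa\sigma .\label{kv}
\end{align}
The velocity increases with $\sigma$ and covers the interval
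$|v|<v_{max}=6(1+b^2)/\sqrt{n\theta}$.

\subsection{Earlier Work on Stability and Destruction}

Counting arguments allow only isolated sources \cite{SH}, so the family
(\ref{nb}) is exceptional. Popp, Stiller, Aranson and Kramer \cite{PSAK},
following Ref.~\cite{PRL}, found that for $d\neq0$ a hole drifts along the
family. They derived a linear boundary value problem for the acceleration
$\dot v$ and solved it by numerical shooting. An analytic solution was obtained
for $v\to0$ in the nonlinear Schr\"odinger (NLS) limit \cite{PSAK,SPK}. For the
standing hole they also reduced the linearized equation to second order and
found the threshold of the core instability, which had been observed in
Refs.~\cite{CM,SI}. That reduction is the starting point of the present work.

The destruction of the family was shown analytically in the NLS limit by
Stiller, Popp and Kramer \cite{SPK}, and by Doelman \cite{Doel} in a
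geometric perturbation analysis of the nearly integrable equation. Lega and
Fauve \cite{LF} derived modulation equations near the NLS limit. Kapitula and
Rubin \cite{KR} studied the eigenvalues of standing holes near the NLS and the
real limit. Sources have been classified in Ref.~\cite{SS}, and spectrally
stable standing ones are nonlinearly stable \cite{BNSZ}. Reviews are given in
Refs.~\cite{Lega,AK}. For general $b,c$ we know of no proof that the family is
destroyed, no formula for $\dot v$, and no formula for the core threshold of a
moving hole.

\subsection{Results}\label{results}

The quintic coefficient enters through
\begin{equation}\label{D}
D=\frac{B^4w\,d}{1+ib},\qquad w=5-\alpha^2+5i\alpha ,
\end{equation}
and the family splits at $|\sigma|=1/6$, i.e.\ at the speed
$v_c=v_{max}\sqrt{\theta/(\theta+36)}$.

(i) \emph{Destruction of the family.} Fix $b\ne c$ and $0<\sigma_0<1/6$, and
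let $|d|$ be small enough. The standing hole persists. For
$0<|\sigma|\le\sigma_0$, a hole of velocity $v(\sigma)$ close to the NB hole
exists if and only if $D$ lies on a smooth curve
\begin{equation}\label{cusp}
\im D=-\frac{\alpha\kappa^2}{36|w|^4}
\left[c_1(1-\sigma^2)+c_2\sigma^2\right](\re D)^2+O(|\re D|^3).
\end{equation}
The positive constants $c_{1,2}$ are given in eq.~(\ref{c12}). These curves
have a common tangent and sweep out a cusp, outside which none of the moving
holes survives. If $c_2\neq(1+\theta)c_1$, at most one pair $\pm v$ survives for
any small $d\neq0$. Every hole with $|\sigma|>1/6$ persists, but the wave ahead
of it is linearly unstable.

(ii) \emph{Core instability.} For $|\sigma|<1/6$ put $\xi=\theta\sigma^2$,
$\nu=1-\sigma^2+4\sigma^2/\tau$ and
\begin{equation}\label{N}
\begin{split}
N(\sigma)={}&\frac{\tau\,[nB^2-(n+4)\tau\xi]}{1+\tau}\,S\\
&+\frac{\nu\,[n^2+(n-16)\tau+(n-12)\tau\xi]
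+8\sigma^2[4-2\tau-3n+(4-2\tau-n)\xi]}{\nu^2+16\sigma^4/\tau},
\end{split}
\end{equation}
where $S$ is the convergent series (\ref{S}), whose terms are rational in
$\tau$ and $\sigma$. For $d=0$, the eigenvalue zero of the linearization about
the hole has algebraic multiplicity three if $N\neq0$, and at least four if
$N=0$. Thus $N=0$ is the threshold condition for the stationary core
instability.

(iii) \emph{Acceleration.} For $|\sigma|<1/6$ and $N\neq0$, the boundary value
problem of Ref.~\cite{PSAK} has the exact solution
\begin{equation}\label{law}
\dot v=-\frac{96\,\alpha^3(1+b^2)}{(1+\tau)(5+\tau)(10+3\tau)}\;
\frac{\kappa^4(1-\sigma^2)}{N(\sigma)}\;v\,\im D .
\end{equation}
If $N(0)\neq0$, the linearization about the perturbed standing hole has a real
eigenvalue $\lambda_d=\lim_{v\to0}\dot v/v+O(|d|^2)$.

(iv) \emph{Other corrections.} Equation (\ref{law}) holds for any combination of
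the six fifth-order terms allowed by symmetry, with $d$ replaced by a constant
$d_{\rm eff}$ that does not depend on $v$. A reduction of this kind was
conjectured in Ref.~\cite{PSAK}.

In Sec.~\ref{tools} we construct the adjoint modes and their moments.
Statements (i)--(iv) are derived in Sec.~\ref{pert}, with two calculations
deferred to the appendices. Section~\ref{comp} compares the formulas with
published results.

\section{Tools}\label{tools}

\subsection{The Scaled Equation}

We use the similarity transformation of coherent structures (see
Ref.~\cite{AK}) in the form $A=B\kappa e^{ibsy/2}U(y)$, with $y=\kappa\zeta$ and
$s=v/[\kappa(1+b^2)]$. A prime denotes $\partial_y$. For any $\kappa>0$,
eq.~(\ref{ode}) becomes
\begin{equation}\label{U}
U''+sU'+\mu U-\gamma|U|^2U+\delta|U|^4U=0,
\end{equation}
where, with $a=1-i\alpha$,
\begin{equation}\label{dict}
\gamma=a(a+1),\qquad w\delta=\kappa^2D,\qquad
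\kappa^2(1+ib)\left(\mu+\tfrac14b^2s^2\right)
=1+i\left(\Omega+\tfrac12bs\kappa v\right).
\end{equation}
Consider $U=Ze^{i\chi}$ with $Z=X-i\eta$, $X'=P(X)$, $\chi'=q(X)$ and a real
constant $\eta$. Differentiation shows that
\begin{equation}\label{ansatz}
P_X+s+2iq=-2ZG\quad\Longrightarrow\quad
U''+sU'=QU,\quad Q=P(iq_X-2G)-q^2+isq .
\end{equation}
The NB hole corresponds to $G=a$ and
\begin{equation}\label{hole}
s=6\sigma,\quad \eta=2\sigma/\alpha,\quad q=\alpha X+\eta,\quad
P=E-2\sigma X-X^2,\quad E:=1-\sigma^2 .
\end{equation}
Then $X=T-\sigma$ and $P=1-T^2$ with $T=\tanh y$. Writing $R=|Z|^2=X^2+\eta^2$,
one finds $Q=\gamma R-\mu$ with $\mu=(2-3i\alpha)E+(3-\tau-6i\alpha)\eta^2$.
The last of eqs.~(\ref{dict}) then gives eq.~(\ref{kv}) and fixes $\Omega$.

\subsection{Reduction of the Linear Operator}\label{red}

Inserting $U=(Z+W)e^{i\chi}$ into eq.~(\ref{U}) with $\delta=0$ gives the
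real-linear operator
\begin{equation}\label{L}
LW=W''+(6\sigma+2iq)W'+2aPW-2\gamma Z\rho,\qquad \rho=\re(Z^*W).
\end{equation}
The linearized CGLE is $\partial_tW=\cL W$ with $\cL=\kappa^2(1+ib)L$. Rotation
and translation provide the neutral modes $iZ$ and
\begin{equation}
Y=P+i\alpha XZ=E-aX^2 .
\end{equation}
With $W=W_1+iW_2$ one has $\rho=XW_1-\eta W_2$, and the components of
$LW=F_1+iF_2$ are
\begin{align*}
F_1&=W_1''+6\sigma W_1'-2qW_2'+2P(W_1+\alpha W_2)-2[(2-\tau)X-6\sigma]\rho,\\
F_2&=W_2''+6\sigma W_2'+2qW_1'+2P(W_2-\alpha W_1)+2[3\alpha X+(2-\tau)\eta]\rho .
\end{align*}
We introduce two combinations that vanish on both neutral modes,
\begin{equation}
f=W_1'+2\rho,\qquad g=XW_2'-PW_2-\alpha X\rho .
\end{equation}
Using $P'=-2(X+\sigma)P$ and $\alpha\eta=2\sigma$ one gets
\begin{equation}\label{fg}
F_1=f'+(6\sigma-2X)f-2\alpha g,\qquad
XF_2=g'+4\sigma g+X(3\alpha X+2\eta)f .
\end{equation}
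In the combination $F_1'+4\sigma F_1+2\alpha XF_2$ the function $g$ drops out.
This yields the basic identity
\begin{equation}\label{key}
\im(\cD LW)=\cM f,\qquad \cD:=i\partial_y+2\alpha Z^*,\qquad
\cM f:=\left[f'+(10\sigma-2X)f\right]'+6\tau Rf .
\end{equation}
At a point with $X\neq0$ the values of $f$ and $g$, and hence of $f$ and $f'$,
can be prescribed through $W'$. So $W\mapsto f$ maps the four-dimensional
solution space of $LW=0$ onto the two-dimensional solution space of $\cM f=0$.
Its kernel is therefore spanned by $iZ$ and $Y$. We also note the polynomial
identities
\begin{equation}\label{DZ}
\begin{split}
\cD Z&=iP+2\alpha R=\frac{\cM1+(2+3i\alpha)P}{3\alpha},\\
\cD Y&=2i\left[(1+\tau)X^3-EX+2\sigma E\right]=\frac i3(\cM X+4\sigma P).
\end{split}
\end{equation}

\subsection{Asymptotic Exponents and Adjoint Modes}\label{adj}

On the wings $T=\pm1$ and $P=0$. The real and imaginary parts of $W/Z$ then
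behave like $e^{py}$, where $p$ is a zero of
\begin{multline}\label{char}
(p^2+6\sigma p-2R\re\gamma)(p^2+6\sigma p)+4qp\,(qp-R\im\gamma)\\
=p\,(p+2T)\left[p^2+(12\sigma-2T)p+6\tau R\right].
\end{multline}
The zeros $p_{3,4}$ of the last bracket have a positive product and the sum
$2T-12\sigma$. They describe outward growth on both wings exactly when
$|\sigma|<1/6$. (The statement in Appendix B of Ref.~\cite{PSAK} that they
always do needs this restriction.) We assume $|\sigma|<1/6$ unless stated
otherwise.

The equation adjoint to $\cM f=0$ is
\begin{equation}\label{psi}
\psi''+(2T-12\sigma)\psi'+6\tau R\,\psi=0 .
\end{equation}
In the variable $T$ it has three regular singular points, $\pm1$ and $\infty$,
so it is of hypergeometric type. Its exponents in $y$ are $-p_{3,4}$, and
hence \emph{all} its solutions decay exponentially on both wings. For a real
solution we write $\av{h}_\psi=\int\psi h\,dy$. Then $\av{\cM f}_\psi=0$
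whenever $f$ and its derivatives grow more slowly than $\psi$ decays.

As in Ref.~\cite{PSAK}, perturbations may grow algebraically but not with the
exponents $p_{3,4}$. To make this precise, let $\cH$ be the space of functions
with $W/\cosh\varepsilon y\in L^2$, where $0<\varepsilon<\min(2,|\re p_{3,4}|)$
on both wings. All spectral statements refer to $\cH$. We use the following
standard theorem \cite{Palmer,Sand}. A system of total order $m$ with
asymptotically constant coefficients is Fredholm if no exponent lies on the
border set by the weight. Its index is the number of admissible exponents on
the two wings together, minus $m$.

Here the index of $L$ is $2+2-4=0$ and the kernel is spanned by $iZ$ and $Y$,
so the range has codimension two. By eq.~(\ref{key}) it is annihilated by the
functionals $\im\av{\cD F}_\psi=\im\int(2\alpha Z^*\psi-i\psi')F\,dy$, which are
nonzero for $\psi\neq0$. Consequently
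\begin{equation}\label{fred}
LW=F\ \text{is solvable in }\cH\quad\Longleftrightarrow\quad
\im\av{\cD F}_\psi=0\ \text{ for all real solutions of eq.~(\ref{psi})}.
\end{equation}

\subsection{Moments}\label{mom}

The explicit form of $\psi$ is not needed. Put $m_j=\av{X^jP}_\psi$ and
$r_j=\av{X^jR}_\psi$. The relation $\av{\cM X^j}_\psi=0$ and the two ways of
expanding $\av{X^jPR}_\psi$ give
\begin{align}
6\tau r_j&=(j+1)(j+2)m_j+2j(j-5)\sigma m_{j-1}-j(j-1)Em_{j-2},\label{r}\\
m_{j+2}+\eta^2m_j&=Er_j-2\sigma r_{j+1}-r_{j+2}.
\end{align}
Eliminating the $r_j$ we obtain, for $j\geq0$,
\begin{equation}\label{rec}
\begin{split}
[6\tau+(j+3)(j+4)]\,m_{j+2}={}&-4j(j+2)\sigma m_{j+1}
+\left[2(j+1)(j+2)E-4(j-1)(j-2)\sigma^2\right]m_j\\
&+4j(j-2)\sigma Em_{j-1}-j(j-1)E^2m_{j-2}.
\end{split}
\end{equation}
Since $P\,dy=dX$, the $m_j$ are the moments of a continuous function on a finite
interval. If $m_0=m_1=0$ they all vanish, and then $\psi=0$ by the Weierstrass
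approximation theorem. Thus $(m_0,m_1)$ are coordinates on the solution space
of eq.~(\ref{psi}). We choose the basis $\psi_0,\psi_1$ with $(m_0,m_1)=(1,0)$
and $(0,\alpha)$, respectively. It depends smoothly on $\sigma$.

A change of frequency produces the term $iZ/(1+ib)$. By eq.~(\ref{DZ}),
\begin{equation}\label{freq}
\im\frac{\av{\cD(iZ)}_\psi}{1+ib}=\frac{n\,m_0}{3\alpha(1+b^2)} .
\end{equation}
Since $n>0$, the condition (\ref{fred}) for $\psi_0$ can always be met by
adjusting the frequency, which does not affect the condition for $\psi_1$.
The latter is the real obstruction. From now on all moments refer to $\psi_1$,
and we define the complex-linear functional $\Lambda[F]=\av{\cD F}_{\psi_1}$.
Equation (\ref{rec}) gives
\begin{equation}\label{m4}
m_2=0,\qquad m_3=\frac{6\alpha E}{10+3\tau},\qquad m_4=-C\alpha\sigma E,\qquad
C:=\frac{32}{(5+\tau)(10+3\tau)} .
\end{equation}
From $\cD(X^jZ)=i(j+1)X^jP+j\eta X^{j-1}P+2\alpha X^jR$ and eq.~(\ref{r}),
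\begin{equation}\label{Lj}
\Lambda[X^jZ]=i(j+1)m_j+
\frac{(j+1)(j+2)m_j+2j(j-2)\sigma m_{j-1}-j(j-1)Em_{j-2}}{3\alpha}.
\end{equation}
Together with eq.~(\ref{DZ}) this yields
\begin{gather}
\Lambda[Z]=\Lambda[X^2Z]=\Lambda[Y]=0,\qquad \Lambda[XZ]=2a^*,\qquad
\Lambda[X^3Z]=2E\,\frac{10-3\tau+12i\alpha}{10+3\tau},\label{low}\\
\Lambda[R^2Z]=\Lambda[X^4Z]=wm_4/\alpha=-Cw\,\sigma(1-\sigma^2).\label{quint}
\end{gather}
By eq.~(\ref{low}), changes in the coefficients of the cubic equation meet no
obstruction, as must be the case. The quintic term does, and the phase of
(\ref{quint}) is, up to a sign, the same for all velocities.

Only one further integral will occur. Expanding $y=\operatorname{artanh}T$ gives
\begin{equation}\label{S}
S:=\frac{\av{yP}_{\psi_1}}{\alpha}
=\sum_{j\ \mathrm{odd}}\frac1j\sum_{k=0}^j\binom jk\sigma^{j-k}\,\frac{m_k}{\alpha}.
\end{equation}
The $j$th term equals $(j\alpha)^{-1}\int_{-1}^1T^j\psi_1\,dT=O(j^{-2})$, so the
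sum over $j$ converges absolutely.

\section{Perturbation Analysis}\label{pert}

\subsection{Destruction of the Family}\label{dest}

For given $\sigma$ we keep $v$ and $\kappa$ at the values (\ref{kv}) and vary
$d$ and the frequency shift $\Delta\Omega$. After factoring out the phase,
eq.~(\ref{U}) is a smooth flow on the three-dimensional manifold of pairs
$(U,U')\neq0$. The two plane waves are hyperbolic fixed points whose exponents
are the nonzero roots of eq.~(\ref{char}). By a hole close to the NB hole we
mean a connection between the continued fixed points that stays near the NB
orbit, with $\Delta\Omega$ small.

The unstable manifold of the left point and the stable manifold of the right
point are curves. They cross the surface $\re(U^*U')=0$ transversally, since
$(XP)'=E^2$ at $X=0$. On this surface we use the coordinates $|U'|$ and
$J=\im(U^*U')$. Let $\Delta(\sigma,\Delta\Omega,d)\in\mathbb R^2$ be the
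difference of the two crossing points. It is smooth, it vanishes exactly when
there is a hole, and $\Delta(\sigma,0,0)=0$.

Its derivatives follow by Melnikov's argument \cite{Palmer}. If a small term
$Fe^{i\chi}$ is added to eq.~(\ref{U}), the two half orbits change at first order
by $W^\pm$, where $LW^\pm=-F$ and $W^\pm$ grow at most linearly. Let $f$ belong
to the homogeneous solution $W^+-W^-$. Integrating eq.~(\ref{key}) against
$\psi$ over the two half lines gives
\begin{equation}\label{mel}
\psi f'-\psi'f+(10\sigma-2X)\psi f=\im\av{\cD F}_\psi .
\end{equation}
By Sec.~\ref{red}, the left-hand sides for $\psi_0$ and $\psi_1$ are linear
coordinates on the homogeneous solutions modulo rotation and translation.
They are therefore linear coordinates $\Delta_0,\Delta_1$ for $\Delta$.

At $\Delta\Omega=d=0$, eq.~(\ref{freq}) shows that
$\partial\Delta_0/\partial\Delta\Omega\neq0$ and
$\partial\Delta_1/\partial\Delta\Omega=0$. We solve $\Delta_0=0$ for
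$\Delta\Omega(\sigma,d)$ and call the remaining component
$\Delta_1=\cG(\sigma,d)$. By eqs.~(\ref{dict}) and (\ref{quint}),
\begin{equation}\label{G1}
\cG=-C\kappa^2E\sigma\im D+O(|d|^2).
\end{equation}

To control small velocities we need $\cG(0,d)=0$ exactly. At $\sigma=0$ the
reflection $y\to-y$ exchanges the two manifolds, preserves $|U'|$ and reverses
$J$. Hence $\Delta$ always points along the $J$ axis. By eq.~(\ref{freq}) this
axis is the line $\Delta_1=0$. So the standing hole persists. It has $J=0$, thus
$U=0$ at the crossing point, and it is odd. It follows that $\cG/\sigma$ is
smooth and
\begin{equation}\label{G}
\cG/\sigma=-C\kappa^2E\,\im D+O(|d|^2)
\end{equation}
uniformly for $|\sigma|\le\sigma_0$. By the implicit function theorem the zeros
of (\ref{G}) form a graph
\begin{equation}\label{H}
\im D=(\re D)^2H(\sigma,\re D),
\end{equation}
where $H$ is smooth and, by reflection, even in $\sigma$. The value
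$H(\sigma,0)$ is calculated in Appendix~\ref{second} and gives eq.~(\ref{cusp}).

By eq.~(\ref{kv}), $H(\sigma,0)$ is proportional to
$[c_1+(c_2-c_1)\sigma^2]/(1+\theta\sigma^2)$. If $c_2\neq(1+\theta)c_1$, the
smooth function $\sigma^{-1}\partial_\sigma H$ has no zero at $\re D=0$, and
hence none for small $\re D$. Then eq.~(\ref{H}) determines at most one value of
$\sigma^2$ for $d\neq0$. The constants $c_{1,2}$ depend only on $\alpha$, while
$\theta$ is strictly monotonic in $b$ at fixed $\alpha$. So the condition fails
at no more than one point of each line $\alpha=\mathrm{const}$.

Finally let $\sigma>1/6$; the case $\sigma<-1/6$ is its mirror image. By
eq.~(\ref{char}) the right fixed point is now an attractor, while the left one
keeps its one-dimensional unstable manifold. The connection therefore survives
all small changes of $v$, $\Omega$ and $d$. (This is a counting argument in the
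sense of Ref.~\cite{SH}; a two-parameter embedding of NB holes also appears in
Ref.~\cite{Doel}.) Perturbations $e^{\lambda t+py}$ of the right wave have at
least three exponents with $\re p<0$ for small $\lambda>0$. For large $\lambda$
there are only two, because $p^2\simeq\lambda/[\kappa^2(1\pm ib)]$. Hence some
$\lambda>0$ has an imaginary $p$, and the wave is unstable. This completes the
proof of (i).

\subsection{Core Instability}\label{core}

The derivative along the family follows from eq.~(\ref{nb}) and
$d\kappa/d(\kappa\sigma)=-\theta\sigma$:
\begin{equation}\label{Phi}
\Phi:=\frac{6(1+b^2)}{B}e^{-i\vartheta}\partial_vA_v
=-(1+\xi)\Big(1+\frac{2i}\alpha\Big)-\theta\sigma(Z+yY)
+i\alpha\Big(\frac{B^2}\tau-\xi\Big)yZ .
\end{equation}
In Appendix~\ref{family} we show that
\begin{equation}\label{LPhi}
\im\left\{(1-ib)\Lambda[\Phi]\right\}=\frac{1+\tau}{3\alpha^3}\,N(\sigma).
\end{equation}

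Both neutral modes satisfy the $\psi_1$ condition for lying in the range of
$\cL$, by eq.~(\ref{low}). The mode $iZ$ violates the $\psi_0$ condition, by
eq.~(\ref{freq}). Thus the kernel meets the range in a line. Differentiating
eq.~(\ref{ode}) with respect to $v$ shows that $\cL\Phi$ spans this line, so
$\ker\cL^2$ is spanned by $iZ$, $Y$ and $\Phi$.

The Jordan chain continues if and only if $\Phi$ plus a neutral mode lies in the
range. The $\psi_0$ condition can be met by adding a multiple of $iZ$, and the
$\psi_1$ condition is $N=0$. This proves (ii). In particular, a further
eigenvalue can reach the origin only on the surface $N=0$ in $(b,c,v)$ space.

\subsection{Acceleration Instability}\label{acc}

The adiabatic ansatz of Ref.~\cite{PSAK} is
$A=(A_{v(t)}+B\kappa We^{i\vartheta})\exp[-i\int(\Omega+\Delta\Omega)dt]$ with
$\zeta=x-\int v\,dt$, where $W$, $\Delta\Omega$ and $\dot v$ are of order $d$.
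At this order it leads to the boundary value problem
\begin{equation}\label{bvp}
\cL W=\frac{\dot v}{6(1+b^2)\kappa}\,\Phi-i\Delta\Omega\,Z-B^4\kappa^4d\,R^2Z,
\qquad W\in\cH .
\end{equation}
We divide by $1+ib$ and apply eq.~(\ref{fred}). The $\psi_0$ condition fixes
$\Delta\Omega$. By eqs.~(\ref{quint}) and (\ref{LPhi}) the $\psi_1$ condition is
\[
\frac{\dot v}{6(1+b^2)^2\kappa}\,\frac{1+\tau}{3\alpha^3}\,N
=-C\kappa^4E\sigma\im D,
\]
which is eq.~(\ref{law}).

For the standing hole the growth rate can be obtained without the adiabatic
ansatz. Let $\sigma=0$ and $N(0)\neq0$. Write the perturbed hole as
$Z^de^{i\chi^d}$ with $Z^d$ real and odd, and let $L^d$ and $Y^d$ be its linear
operator and translation mode. The coefficients of $L^d$ depend smoothly on $d$,
uniformly in $y$, and $L^d$ preserves parity. For $d=0$ the even part of the
generalized kernel is a Jordan block of size two, with $L\Phi=-6(1-ib)Y$. As
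$\cL$ has index zero, this eigenvalue is isolated, and its spectral subspace
continues smoothly in $d$ \cite{Kato}. The subspace contains the neutral mode
$Y^d$, so there are a real eigenvalue $\lambda_d$ and an even function
$\Phi^d=\Phi+O(|d|)$ with
\begin{equation}\label{jord}
L^d\Phi^d=\frac{\lambda_d\,\Phi^d}{\kappa^2(1+ib)}-6(1-ib)Y^d .
\end{equation}
Let $\ell_d=\im\Lambda+O(|d|)$ be the functional that annihilates the range of
$L^d$ and all odd functions. Since $L^d(iyZ^d)=2iY^d$, eq.~(\ref{jord}) gives
\begin{equation}\label{ld}
\lambda_d\,\kappa^{-2}\,\ell_d\left[\Phi^d/(1+ib)\right]=\ell_d[6Y^d].
\end{equation}
Now $6Y^d$ is the term that a change of $\sigma$ adds to eq.~(\ref{U}), apart
from an odd term due to the change of frequency. Integration over the two half
lines, as in eq.~(\ref{mel}), therefore expresses $\ell_d[6Y^d]$ as a linear
function of $\partial_\sigma\Delta$. For $d=0$ this function is the component
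$\Delta_1$. Along the curve $\Delta_0=0$ it follows that
$\ell_d[6Y^d]=[1+O(|d|)]\,\partial_\sigma\cG(0,d)$. Inserting eqs.~(\ref{G}) and
(\ref{LPhi}) into eq.~(\ref{ld}) completes the proof of (iii).

For real $d$, eq.~(\ref{law}) takes the form
\begin{equation}\label{real}
\frac{\dot v}{v}=-\frac{C\tau B^4\kappa^4E}{(1+\tau)N}
\left[\tau(n+13)-5(n-2)\right]d .
\end{equation}
Suppose that $N(0)<0$, which is the side of the core threshold on which stable
holes are found \cite{PSAK}. At $\sigma=0$ one has $S>0$ by eq.~(\ref{S0}), so
$n^2+(n-16)\tau<0$. Hence $n<16$ and $\tau>n^2/(16-n)$. The bracket in
eq.~(\ref{real}) then exceeds $(n^3+18n^2-90n+160)/(16-n)$, which is positive
because $18n^2-90n+160$ has no real zero. Thus in this whole region slow holes
are decelerated for $d<0$ and accelerated for $d>0$. In Ref.~\cite{PSAK} this
rule was inferred from a numerical scan and from the NLS limit.

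\subsection{General Higher-Order Terms}\label{gen}

In a reflection-symmetric system the general fifth-order correction is
\begin{equation}\label{six}
d_1|A|^4A+d_2|A|^2A_{xx}+d_3A^2A^*_{xx}+d_4|A_x|^2A+d_5A_x^2A^*+d_6A_{xxxx}.
\end{equation}
Write $\partial_x^jA_v=B\kappa^{j+1}Z_je^{i\vartheta}$. Equations (\ref{nb}) and
(\ref{ode}) give
\begin{equation}\label{Zj}
Z_1=Y+i(n\sigma/\alpha)Z,\qquad
Z_2=\gamma RZ-6\sigma(1-ib)Z_1+\mathrm{const}\cdot Z .
\end{equation}
By eq.~(\ref{low}), $\Lambda$ annihilates $Z$, $RZ$, $Z_1$ and $Z_2$. Moreover
$\Lambda[RY]=k_1E$ and $\Lambda[Z^2Y^*]=k_2E$, with
\begin{equation}
k_1=\frac{4i\alpha(4+3i\alpha)}{10+3\tau},\qquad
k_2=-\frac{12i\alpha\gamma^*}{10+3\tau}.
\end{equation}
Put $l_1=-Cw$. Using $Z^*=Z+2i\eta$ and $Y^2=(E+a\eta^2)Y-aRY$ one obtains
\[
\Lambda[|Y|^2Z]=(1+\tau)l_1\sigma E,\qquad
\Lambda[Y^2Z^*]=(a^2l_1-4iak_1/\alpha)\sigma E .
\]
It follows that on the $j$th monomial of (\ref{six}), written in terms of $Z$ and
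the $Z_k$, the functional $\Lambda$ has the value $l_j\sigma E$, where
\begin{align*}
l_2&=\gamma l_1-6(1-ib)k_1, & l_3&=\gamma^*l_1-6(1+ib)k_2,\\
l_4&=(1+\tau)l_1+in(k_2-k_1)/\alpha, & l_5&=a^2l_1+(6ib-4)k_1,\\
l_6&=\gamma\left[2l_2+l_3+4l_4+2l_5-6(1-ib)(2k_1+k_2)\right].
\end{align*}
For $l_6$ we differentiated eq.~(\ref{ode}) twice. All six terms carry the same
factor $\kappa^5$, and no $l_j$ depends on $\sigma$. So eq.~(\ref{law}) holds with
\begin{equation}\label{deff}
d_{\rm eff}=d_1+\frac{d_2l_2+d_3l_3+d_4l_4+d_5l_5}{B^2l_1}+\frac{d_6l_6}{B^4l_1},
\end{equation}
which proves (iv).

\section{Comparison with Earlier Results}\label{comp}

\subsection{Standing Holes}

At $\sigma=0$, eq.~(\ref{N}) reduces to
\begin{equation}
N(0)=n^2+(n-16)\tau+\frac{n\tau B^2}{1+\tau}\,S,
\end{equation}
with $S$ given by eq.~(\ref{S0}). In the notation of Ref.~\cite{PSAK},
$\hat\kappa=1/\alpha$ and $K^2=\tau/n$, and $N(0)/n^2=0$ is term by term the
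core instability line found there.

For $b=0.5$, $c=2$ one has $\alpha=2-\sqrt6$, $n\approx1.3258$ and
$B^2\approx1.1237$. The first five terms of eq.~(\ref{S0}) add up to $1.157$ and
its tail is about $0.264$, so $N(0)\approx-0.851$. Equation (\ref{law}) then gives
\begin{equation}
\lim_{v\to0}\dot v/v\approx\re\left(0.657\,e^{0.669i}\,d\right).
\end{equation}
The shooting calculation reported in Fig.~2 of Ref.~\cite{PSAK}, which was
checked there against simulations, gave the coefficient $0.6572\,e^{0.6690i}$.

\subsection{Large Dispersion}

Let $b,c\to\infty$ with $b^2/c$ and $|v|/v_{max}<1$ fixed, and note that
$\xi=v^2/(v_{max}^2-v^2)$. Then $\alpha\simeq-2/(3b)$, $n\simeq B^2\simeq2b/c$,
$\sigma\to0$ and $\eta^2\to\xi$. Equation (\ref{psi}) tends to
$\psi''+2T\psi'=0$, with solutions $1$ and $T$. Solutions with bounded initial
data are uniformly $O(e^{|y|})$, so $S\to3/2$ by dominated convergence. Therefore
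$N/\tau\to(9b^4/c^2-16-4\xi)/(1+\xi)$, and for real $d$
\begin{equation}\label{nls}
\frac{\dot v}{v}\to\frac{32}{5}\,
\frac{d}{(1+\xi)\left(16+4\xi-9b^4/c^2\right)} .
\end{equation}
At $\xi=0$ this agrees with Refs.~\cite{PSAK,SPK}. At finite velocity the core
threshold moves to $9b^4/c^2=16+4\xi$. The region $N<0$ thus grows with the speed,
in line with the numerical finding that motion stabilizes the core \cite{CM}.

\section{Concluding Remarks}

The results rest on the identity (\ref{key}) and the recurrence (\ref{rec}),
neither of which requires a small parameter. They reduce the obstruction to a
moving hole to the product $\sigma(1-\sigma^2)\im D$. The usual statement that
only the standing hole survives a small quintic term is thereby proved for all
$b\neq c$, with two exceptions: the cusp (\ref{cusp}) and the holes faster
than $v_c$.

Several questions remain open. The speed $|v|=v_c$ is not covered, and statement
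(i) does not concern solutions far from the NB family. For $v\neq0$,
eq.~(\ref{law}) is the exact first-order solvability condition, but we have not
estimated the error of the adiabatic ansatz over times of order $1/|d|$. Near
$N=0$ that ansatz must be replaced by a two-mode description \cite{PRL}. Finally,
we have examined only the spectrum near the origin. The full spectral stability
assumed in Ref.~\cite{BNSZ} would require control of the other eigenvalues too.

\appendix

\section{Projection of the Family Mode}\label{family}

All averages refer to $\psi_1$. Put $x_j=\av{X^j}$. By eq.~(\ref{r}),
$r_0=m_0=0$ and $r_1=1/\alpha$. Since $P+R=\nu-2\sigma X$, this means
\[
x_2=-\eta^2x_0,\qquad \nu x_0=2\sigma x_1,\qquad
\nu x_1-2\sigma x_2=(1+\tau)/\alpha ,
\]
and therefore
\begin{equation}\label{x}
(x_0,x_1)=\frac{1+\tau}{\alpha}\,\frac{(2\sigma,\nu)}{\nu^2+16\sigma^4/\tau}.
\end{equation}
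The terms of $\Phi$ that contain $y$ are reduced by
\[
\Lambda[yF]=\av{y\cD F}+i\av F,\qquad
\av{y\cM f}=-\av{2f'+(10\sigma-2X)f},
\]
where the second relation is $\av{\cM(yf)}=0$. With eq.~(\ref{DZ}) and
$\av Y=2\sigma x_1+i\alpha x_2$ we find
\begin{align*}
\Lambda[1]&=2\alpha x_1+4i\sigma x_0,\\
3\alpha\Lambda[yZ]&=(2+3i\alpha)(\alpha S+x_1)-4\sigma x_0,\\
3\Lambda[yY]&=i\left[4\sigma(\alpha S-x_1)-(2+3i\alpha)\eta^2x_0\right].
\end{align*}
We insert these into eq.~(\ref{Phi}) and eliminate $b$ by $3\alpha b=n-2$:
\begin{align*}
3\im\{(1-ib)\Lambda[\Phi]\}={}&-(1+\xi)\left[2(8-n)x_1+4\sigma x_0(3\tau+2n-4)/\tau\right]\\
&+(B^2/\tau-\xi)\left[n(\alpha S+x_1)-4\sigma x_0\right]
-4\xi\left[\alpha S-x_1-n\sigma x_0/\tau\right].
\end{align*}
Collecting the coefficients of $S$, $x_1$ and $x_0$, and using $B^2=n-\tau$ and
eq.~(\ref{x}), gives eqs.~(\ref{LPhi}) and (\ref{N}).

For $\sigma=0$ there is a simpler series for $S$. Put $u_k=\av{TP^k}$ and
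$z_k=\av{yP^k}$, so that $S=z_1/u_1$. The relations
$\av{\cM(TP^k)}=\av{\cM(yP^k)}=0$ read
\begin{align*}
[2k(k+1)+3\tau]u_k&=[(k+1)(2k+3)+3\tau]u_{k+1},\\
[2k(k+1)+3\tau]z_k&=[(k+1)(2k+1)+3\tau]z_{k+1}+(2k+1)u_k .
\end{align*}
The function $\psi_1$ is now odd with $\psi_1'(0)\neq0$, and $P^k$ concentrates
at $y=0$. Hence $z_k/u_k\to1$. Dividing the second relation by the first and
iterating, we obtain
\begin{equation}\label{S0}
S=\sum_{k=1}^\infty\frac{2k+1}{2k^2+2k+3\tau}
\prod_{j=2}^k\frac{2j^2-j+3\tau}{2j^2+j+3\tau}>0 ,
\end{equation}
because the product multiplying the remainder tends to zero. This is the series
that appears in Ref.~\cite{PSAK}.

\section{Second Order in the Exceptional Direction}\label{second}

We calculate $H(\sigma,0)$ for $\sigma\neq0$; the value at $\sigma=0$ follows by
continuity. In this appendix $\alpha$ is at first a free parameter of the ansatz,
and $\alpha_0$ denotes the value belonging to $b,c$. The premise of
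eq.~(\ref{ansatz}) holds exactly for $s=6\sigma$, $\eta=2\sigma/\alpha$, real
$\epsilon$ and
\begin{align*}
G&=a+\epsilon\left[(10-3i\alpha)X^2+5i\eta X\right],\\
q&=\alpha X+\eta+\epsilon\left(3\alpha X^3+5\eta X^2\right),\\
P&=E-2\sigma X-X^2+\epsilon\left(-5X^4+4\sigma X^3-5\eta^2X^2\right).
\end{align*}
For small $\epsilon$, $X(y)$ runs between two simple zeros of $P$. One finds
$Q=\gamma R-\mu+\epsilon Q_1+\epsilon^2Q_2$ with
\begin{align*}
Q_1&=6w^*X^4-5(4-3i\alpha)EX^2,\\
Q_2&=(100-9\tau-75i\alpha)X^6+\sigma(60i\alpha-140)X^5+75a\eta^2X^4 .
\end{align*}
Being even, $Q_1$ is a polynomial in $R$. Consider eq.~(\ref{U}) with
\begin{equation}\label{gt}
\gamma\to\tilde\gamma=\gamma-\epsilon\left[5(4-3i\alpha)E+12\eta^2w^*\right],
\qquad \delta=-6\epsilon w^*+\epsilon^2\delta_2 ,
\end{equation}
and with the constant part of $\epsilon Q_1$ absorbed into $\mu$. Our function $U$
solves it up to the residual $\epsilon^2(\delta_2R^2+Q_2)U$.

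This equation belongs to the given $b,c$ if
$\arg\tilde\gamma=\arg\gamma(\alpha_0)$. One has
\[
\im(\gamma^*\partial_\alpha\gamma)=-3(2+\tau),\qquad
\im[\gamma^*(4-3i\alpha)]=3\alpha(2+\tau),\qquad
\im(\gamma^*w^*)=\alpha(5+2\tau),
\]
so the condition determines $\alpha$ by
\begin{equation}\label{shift}
\alpha_0-\alpha=\epsilon\alpha\left[5E+4\eta^2\,\frac{5+2\tau}{2+\tau}\right]
+O(\epsilon^2).
\end{equation}
A real rescaling of $U$ then turns $\tilde\gamma$ into $\gamma(\alpha_0)$, and
eq.~(\ref{dict}) supplies $\kappa$, $\Omega$, $v$ and $d$. These steps change
$\kappa$, $\Omega$ and $v$ by $O(\epsilon)$ and multiply $\delta$ by a positive
factor $1+O(\epsilon)$. They affect eq.~(\ref{cusp}) only at third order.

Since the fixed points are hyperbolic, the true half orbits differ from $U$ by
$O(\epsilon^2)$, uniformly in the reduced phase space. Up to $O(\epsilon^3)$ the
differences obey the equation linearized about the NB orbit, with the residual as
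inhomogeneity. Equation (\ref{mel}) thus gives $\Delta_0=O(\epsilon^2)$ and
$\Delta_1=\epsilon^2\im\Lambda[(\delta_2R^2+Q_2)Z]+O(\epsilon^3)$. A frequency
shift of order $\epsilon^2$ removes $\Delta_0$ and changes $\Delta_1$ only by
$O(\epsilon^3)$. Hence
\begin{equation}\label{G2}
\cG=\epsilon^2\left\{\frac{m_4}{\alpha}\im(w\delta_2)+\im\Lambda[Q_2Z]\right\}
+O(\epsilon^3).
\end{equation}
The recurrence (\ref{rec}) yields $16\sigma m_3=-3(5+\tau)m_4$ and
\begin{align*}
32(\tau+7)\,\sigma m_5&=\left[3(\tau-10)(\tau+5)E+8(\tau-35)\sigma^2\right]m_4,\\
(3\tau+28)\,m_6&=-48\sigma m_5+\left[(15-3\tau)E-12\sigma^2\right]m_4 .
\end{align*}
With eq.~(\ref{Lj}) we obtain
\begin{align*}
\im\Lambda[Q_2Z]&=-7(100+9\tau)m_6-1200\sigma m_5
+\left[75(\tau+15)E+900\sigma^2\right]m_4\\
&=(h_1E+h_2\sigma^2)\,m_4,
\end{align*}
where
\begin{equation}
h_1=\frac{6(60\tau^3+1633\tau^2+11685\tau+24500)}{(\tau+7)(3\tau+28)},\qquad
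h_2=\frac{48(69\tau^2+1309\tau+4900)}{(\tau+7)(3\tau+28)} .
\end{equation}
We choose $\im(w\delta_2)=-\alpha(h_1E+h_2\sigma^2)$. Then $\cG=O(\epsilon^3)$, so
by eq.~(\ref{G1}) the corresponding $D$ lies within $O(\epsilon^3)$ of the curve
(\ref{H}).

It remains to note that $D$ is defined with $w(\alpha_0)$. From
eqs.~(\ref{gt}), (\ref{shift}) and $\im(w^*\partial_\alpha w)=5(5+\tau)$,
\[
\kappa^2\re D=-6|w|^2\epsilon+O(\epsilon^2),\qquad
\kappa^2\im D=-\alpha(c_1E+c_2\sigma^2)\epsilon^2+O(\epsilon^3),
\]
with
\begin{equation}\label{c12}
c_1=h_1+150(5+\tau),\qquad
c_2=h_2+\frac{480(5+\tau)(5+2\tau)}{\tau(2+\tau)} .
\end{equation}
Eliminating $\epsilon$ gives eq.~(\ref{cusp}).

\end{document}
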